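\documentclass{amsart}

\usepackage{amssymb}
\usepackage[linktocpage=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{TheoA}{Theorem A}
\newtheorem*{TheoB}{Theorem B}
\newtheorem*{TheoC}{Theorem C}
\newtheorem*{TheoD}{Theorem D}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\def\M{\mathcal{M}}
\def\A{\mathcal{A}}
\def\RR{\mathcal{R}}
\def\D{\mathcal{D}}
\def\G{\mathrm{G}}
\def\BB{\mathrm{B}}
\def\NN{\mathrm{N}}
\def\EE{\mathrm{E}}

\newcommand{\dem}{\noindent {\bf Proof. }}
\newcommand{\demof}[1]{\noindent {\bf Proof of #1. }}
\newcommand{\fin}{\hspace*{\fill} $\square$ \vskip0.2cm}

\begin{document}

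\title[Navier-Stokes equations on quantum tori]{Global regularity for the Navier-Stokes equations \\ on irrational quantum tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the three-dimensional incompressible Navier-Stokes equations are globally regular, for all smooth data and forces, on every quantum torus whose deformation matrix has an irrational entry. In addition, all weak solutions of finite energy satisfy the energy equality and are smooth at positive times. No Diophantine condition is imposed. The velocity is bounded by a denominator in the continued fraction of the irrational entry, whose index depends only on the size of the data. The same method gives global regularity on almost every quantum $4$-torus, and it determines the quantum tori of dimensions two and three on which the harmonic map flow never concentrates.
\end{abstract}

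\maketitle

\tableofcontents

\addtolength{\parskip}{+1ex}

\section*{\bf Introduction}

Gonz\'alez-P\'erez, Junge and Parcet \cite{GJP} built a Calder\'on-Zygmund theory and a pseudodifferential calculus for quantum Euclidean spaces and tori. They proposed the study of partial differential equations on these algebras as the long range purpose of their work. Much of the analysis developed in this direction is uniform in the deformation parameter. Such estimates include the commutative case, so they cannot take a nonlinear equation further than it goes classically. In this paper we use the arithmetic of the deformation to solve the large data regularity problem for the three-dimensional Navier-Stokes equations on all irrational quantum tori.

Fix $n \ge 2$ and a real anti-symmetric $n \times n$ matrix $\Theta$. Let $\G$ be $\R^n$ or $\Z^n$, with Lebesgue or counting measure, and consider unitaries indexed by $\G$ with
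$$\lambda_\Theta(\xi) \lambda_\Theta(\eta) = e^{\pi i \langle \xi, \Theta \eta \rangle} \lambda_\Theta(\xi+\eta), \qquad \lambda_\Theta(\xi)^* = \lambda_\Theta(-\xi).$$
They agree with those in \cite{GJP} up to scalars of modulus one. The trace of $\varphi = \int_\G \widehat{\varphi}(\xi) \lambda_\Theta(\xi) \, d\xi$ is $\tau(\varphi) = \widehat{\varphi}(0)$. The von Neumann algebra $\M$ generated in the associated representation is the quantum Euclidean space $\RR_\Theta$ when $\G = \R^n$, and the quantum torus $\A_\Theta$ when $\G = \Z^n$. We call $\Theta$ \emph{irrational} if at least one of its entries is irrational. The derivations $\partial_j$ and the Laplacian $\Delta$ are the Fourier multipliers with symbols $2\pi i \xi_j$ and $-4\pi^2|\xi|^2$. The Sobolev space $H^s$ has norm $\|(1+|\xi|^2)^{s/2} \widehat{\varphi}\|_2$, and $H^\infty = \bigcap_s H^s$. We write $\|\cdot\|_\infty$ for the operator norm.

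\begin{center}
\textit{The Navier-Stokes equations}
\end{center}

A \emph{solenoidal field} is a tuple $u = (u_1, \ldots, u_n)$ of self-adjoint elements with $\sum_j \partial_j u_j = 0$. The transport term is written with the Jordan product $a \circ b = \frac12(ab+ba)$, which preserves self-adjointness and the energy identity. The pressure is removed by the Leray projection $\PP$, whose symbol $\PP_\xi$ is the orthogonal projection onto $\xi^\perp$. Rescaling time and amplitude, we may take the viscosity to be $1$. The equations are then
\begin{equation} \tag{NS} \label{NS}
\partial_t u - \Delta u + \PP \Big( \sum_{j=1}^n u_j \circ \partial_j u \Big) = f, \qquad u(0) = u_0,
\end{equation}
with $u$, $u_0$ and $f$ solenoidal. On $\A_\Theta$ they can be stated with no operator algebra:
$$\big( \partial_t + 4\pi^2|k|^2 \big) \widehat{u}(k) + 2\pi i \, \PP_k \sum_{l+m=k} \cos \big( \pi \langle l, \Theta m \rangle \big) \big( \widehat{u}(l) \cdot m \big) \widehat{u}(m) = \widehat{f}(k).$$
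These are the usual periodic equations, with each interaction multiplied by a cosine. A function of time is called \emph{smooth} when it is $C^\infty$ with values in $H^\infty$. Throughout the paper, the force $f$ is smooth on $[0,\infty)$. A \emph{weak solution} is a distributional solution which belongs to $L_\infty(0,T;L_2) \cap L_2(0,T;H^1)$ for all finite $T$. No energy inequality is assumed.

McDonald \cite{Mc} studied nonlinear evolution equations on $\RR_\Theta$, including Navier-Stokes equations. He observed that they simplify drastically for invertible $\Theta$, because then $L_2(\RR_\Theta) \subset \RR_\Theta$. This inclusion fails in odd dimensions and on every torus. Chen, Hong, Wang and Wang \cite{CHWW} proved on $\RR_\Theta$ the analogues of Ladyzhenskaya's global theorem in dimension two and of Kato's local theorem in higher dimensions, by methods independent of $\Theta$. We refer to \cite{CH,CXY,STTZ,XXY,YY} for commutators, function spaces and semilinear heat equations on $\A_\Theta$. We know of no previous regularity theorem for \eqref{NS} with large data on a quantum torus of dimension three or more.

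\begin{TheoA}
Let $n=3$. Assume that $\M = \A_\Theta$ with $\Theta$ irrational, or that $\M = \RR_\Theta$ with $\Theta \neq 0$. Then$\hskip1pt:$
\begin{itemize}
\item[\emph{i)}] For every solenoidal $u_0 \in H^\infty$, \eqref{NS} has a unique smooth solution on $[0,\infty)$.
\item[\emph{ii)}] Every weak solution satisfies the energy equality and is smooth for $t>0$.
\end{itemize}
\end{TheoA}

The substance of Theorem A is the torus, since the equation on $\RR_\Theta$ is subcritical. For a dense $G_\delta$ set of matrices, the embedding $H^s \subset L_4(\A_\Theta)$ requires $s \ge \frac34$, as on the ordinary torus. The inequality behind the two-dimensional theory therefore fails there, by the same power as in the classical case. On the other hand, for rational $\Theta$ the equation contains the classical periodic one, and every classical singularity would be a singularity of \eqref{NS}. We claim nothing about the classical problem. See Remarks \ref{RemLiouville} and \ref{RemRational} for these two points.

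The proof is effective, and it applies also to rational numbers whose continued fraction is long enough. If $\theta = [a_0;a_1,a_2,\ldots]$ has at least $m$ partial quotients after $a_0$, let $q_m(\theta)$ be the denominator of $[a_0;a_1,\ldots,a_m]$.

\begin{TheoB}
There is an absolute constant $C$ with the following property. Let $n=3$, $\M = \A_\Theta$ and $0 < T \le \infty$. Let $u_0 \in H^\infty$ be solenoidal and let $m$ be an integer with
$$m \ge C \Big( 1 + \|u_0\|_{H^3} + \int_0^T \|f(t)\|_{H^3} \, dt \Big)^3.$$
If some entry $\theta$ of $\Theta$ has at least $m$ partial quotients, then the smooth solution of \eqref{NS} exists on $[0,T)$ and
$$\sup_{0 \le t < T} \|u(t)\|_\infty \le q_m(\theta).$$
\end{TheoB}

Thus, once the Fourier coefficients of the data and a finite time $T$ are fixed, breakdown before $T$ is confined to a closed countable set of rational matrices.

\begin{center}
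\textit{Good scales}
\end{center}

Let $\BB(R)$ be the best constant in the inequality $\|\varphi\|_\infty \le \BB(R) \|\varphi\|_2$ for elements with frequencies in $|\xi| \le R$. On the ordinary $3$-torus $\BB(R) \sim R^{3/2}$, whereas the energy is critical for \eqref{NS} when $\BB(R) \sim R$. Let us call $R$ a good scale if $\BB(R) \lesssim R$. Our argument has three steps:
\begin{itemize}
\item The denominators $q_j(\theta)$ are good scales. This comes from a bound for $\BB(R)$ in terms of
$$\NN(R) = \# \Big\{ (k,l) \in \Z^n \times \Z^n : \ |k| \le R, \ |\Theta k - l| \le 1/R \Big\}.$$
The gaps between good scales may be arbitrarily long.

\item The energy fluxes across a lacunary family of good scales are summable. Hence there is one such scale above which the energy stays small at all times.

\item A later good scale is then a barrier. At the first time when $\|u\|_\infty$ reaches the value $R$, the solution is essentially carried by frequencies $O(R)$. If $R$ is good, there is too little energy at those frequencies for this to happen.
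\end{itemize}
No estimate of $\BB$ is used inside the gaps, which is why no Diophantine condition is needed. Heuristically, the uncertainty principle forces a singularity to spread along at least one direction, while the theorem of Caffarelli, Kohn and Nirenberg \cite{CKN} says that singular sets have zero length.

The first step rests on Weyl differencing. Gaussian sums in rotation algebras were studied through Poisson summation by Boca \cite{Bo}, and other effects of the arithmetic of $\Theta$ appear in \cite{GIV,Ri}. The second step uses the locality of the energy flux, in the spirit of \cite{CCFS}. The third combines Leray's $L_\infty$ theory \cite{Le} with the principle that a suitable range of frequencies controls regularity, see \cite{BG,CS}. The closest classical results are those of Tao \cite{T1} and of Barbato, Morandin and Romito \cite{BMR}, in which every scale is critical up to a logarithm. Tao \cite{T2} has also shown that an averaging of the nonlinearity which preserves the energy identity can produce blow-up.

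Consider now, in any dimension, the dissipation $(-\Delta)^\alpha$ in place of $-\Delta$, with $H^\alpha$ in place of $H^1$ in the definition of weak solution. For $\Theta=0$, Lions \cite{Li} proved global regularity when $\alpha \ge \frac12 + \frac{n}{4}$. We call $\Theta$ \emph{nonsingular} if $\liminf_{R \to \infty} \NN(R) < \infty$. This is Khintchine's notion \cite{Mo}, and we shall check that almost every anti-symmetric matrix satisfies it.

\begin{TheoC}
Let $n \ge 2$ and let $d$ be given by any of the following cases$\hskip1pt:$
\begin{itemize}
\item[\emph{i)}] $d = n-1$, if $\M = \A_\Theta$ and $\Theta$ is irrational.
\item[\emph{ii)}] $d = n/2$, if $\M = \A_\Theta$ and $\Theta$ is nonsingular.
\item[\emph{iii)}] $d = \dim \ker \Theta$, if $\M = \RR_\Theta$.
\end{itemize}
Assume $\alpha > \frac12$ and $\alpha \ge \frac12 + \frac{d}{4}$. Then \eqref{NS} with dissipation $(-\Delta)^\alpha$ has a unique global smooth solution for every solenoidal $u_0 \in H^\infty$, and all its weak solutions satisfy the energy equality. In particular, \eqref{NS} itself is globally regular on almost every quantum $4$-torus.
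\end{TheoC}

\begin{center}
\textit{An application to harmonic maps}
\end{center}

The barrier also removes singularities which are known to occur classically. The gradient flow of the energy $\frac12 \|\nabla u\|_2^2$ on the unitaries of $M_N(\A_\Theta)$ is
\begin{equation} \tag{HF} \label{HF}
\partial_t u = \Delta u - \sum_{j=1}^n (\partial_j u) \, u^{-1} (\partial_j u).
\end{equation}
Its stationary points are the harmonic unitaries of Rosenberg \cite{Ro}. Self-adjoint unitaries correspond to projections, that is, to the sigma model of \cite{DKL}. On the ordinary $3$-torus this flow can blow up in finite time \cite{CD}.

\begin{TheoD}
Let $n \in \{2,3\}$ and $\M = \A_\Theta$. The following are equivalent$\hskip1pt:$
\begin{itemize}
\item[\emph{i)}] The numbers $1$ and $\Theta_{jk}$ $(j<k)$ are linearly independent over $\Q$.
\item[\emph{ii)}] For every $N$ and every unitary $u_0 \in M_N(H^\infty)$, the solution of \eqref{HF} exists for all times and stays bounded in $M_N(H^\infty)$.
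\end{itemize}
In that case, along a sequence of times, the solution converges in $M_N(H^\infty)$ to a harmonic unitary homotopic to $u_0$. The limit is self-adjoint if $u_0$ is.
\end{TheoD}

\section{{\bf Quantum spaces and their good scales}}

Unless otherwise stated, constants do not depend on $\Theta$. For a finite tuple $v = (v_k)$ we set $\|v\|_\infty = \max_k \|v_k\|_\infty$ and $\|v\|_2^2 = \sum_k \|v_k\|_2^2$. We refer to \cite{CXY,GJP} for the trace and for Plancherel's identity $\|\varphi\|_2 = \|\widehat{\varphi}\|_2$.

\subsection{Function spaces and multipliers}

Since the $\lambda_\Theta(\xi)$ are unitaries,
\begin{equation} \label{Trivial}
\|\varphi\|_\infty \le \|\widehat{\varphi}\|_1 \le C \|\varphi\|_{H^n}.
\end{equation}
Given an integer $s \ge 0$, let $X^s$ be the completion of $H^\infty$ for the norm
$$\|\varphi\|_{(s)} = \sum_{|\beta| \le s} \big( \|\partial^\beta \varphi\|_2 + \|\partial^\beta \varphi\|_\infty \big).$$
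Then $\bigcap_s X^s = H^\infty$. By the Leibniz rule, multiplication is continuous on $X^s$ and
\begin{equation} \label{Leibniz}
\|\varphi \psi\|_{(s+1)} \le C_s \big( \|\varphi\|_{(s)} \|\psi\|_{(s+1)} + \|\varphi\|_{(s+1)} \|\psi\|_{(s)} \big).
\end{equation}

Let $P_R$ be the orthogonal projection onto the frequencies $|\xi| \le R$, and $Q_R = 1 - P_R$. Fix a smooth $\phi: \R^n \to [0,1]$ which equals $1$ for $|\xi| \le 1$ and vanishes for $|\xi| \ge 2$. Let $S_R$ be the multiplier with symbol $\phi(\xi/R)$. A \emph{first order multiplier} is a matrix of multipliers whose symbols are homogeneous of degree one on $\R^n$ and smooth away from the origin. From now on
$$\alpha > \frac12, \qquad L = (-\Delta)^\alpha, \qquad \gamma = \frac{1}{2\alpha} < 1.$$

\begin{lemma} \label{Multipliers}
Let $\D$ be a first order multiplier. With respect to any of the norms $\|\cdot\|_2$, $\|\cdot\|_\infty$ or $\|\cdot\|_{(s)}$, we have
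$$\|S_R\| + \|e^{-tL}\| \le C, \qquad \|e^{-tL} \D\| \le C t^{-\gamma},$$
$$\int_0^\infty \big\| (1-S_R) e^{-tL} \D \big\| \, dt \le C R^{1-2\alpha}.$$
\end{lemma}

\dem The translations $\sigma^y \lambda_\Theta(\xi) = e^{2\pi i \langle y,\xi \rangle} \lambda_\Theta(\xi)$ are trace preserving automorphisms which commute with the $\partial_j$. If $\kappa \in L_1(\R^n)$, the multiplier with symbol $\widehat{\kappa}$ is $\int \kappa(y) \sigma^{-y} dy$, so its norm is at most $\|\kappa\|_1$. This takes care of $S_R$.

Let $\psi(\xi) = \phi(\xi) - \phi(2\xi)$ and multiply the symbol of $e^{-tL} \D$ by $\psi(\xi/\rho)$. After the substitution $\xi \mapsto \rho \xi$, the result is supported in $\frac12 \le |\xi| \le 2$ and each of its derivatives is $O(\rho \exp(-t\rho^{2\alpha}))$. The $L_1$-norm of its kernel obeys the same bound. Summing over $\rho = 2^j$ with $j \in \Z$ gives $Ct^{-\gamma}$. Integrating in $t$ and summing over $\rho = 2^jR$ with $j \ge 1$ gives the last estimate. For $e^{-tL}$, the $L_1$-norm of the kernel does not depend on $t$. At $t=1$ the symbol is a Schwartz function plus $\phi(\xi)(\exp(-|2\pi\xi|^{2\alpha}) - 1)$. The dyadic pieces of the latter have $\rho \le 4$, and their kernels have norm $O(\rho^{2\alpha})$. \fin

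\subsection{The Bernstein constant}

Recall that $\BB(R)$ is the norm of $P_R: L_2 \to \M$.

\begin{lemma} \label{Bernstein}
Let $R \ge 1$. Then$\hskip1pt:$
\begin{itemize}
\item[\emph{i)}] $\BB(AR) \le (3A)^{n/2} \BB(R)$ for all $A \ge 1$.
\item[\emph{ii)}] On $\RR_\Theta$ we have $\BB(R) \le C_\Theta R^{d/2}$ with $d = \dim \ker \Theta$.
\item[\emph{iii)}] On $\A_\Theta$ we have $\BB(R) \le C_n R^{n/4} \NN(R)^{1/4}$.
\end{itemize}
\end{lemma}

\dem i) A maximal $R$-separated family of points $\xi_i \in \G$ with $|\xi_i| \le AR$ has at most $(3A)^n$ elements. Split $\varphi = P_{AR} \varphi$ into pieces $\varphi_i$ with disjoint Fourier supports, the $i$-th one within distance $R$ of $\xi_i$. Then $\lambda_\Theta(-\xi_i) \varphi_i$ has frequencies in $|\xi| \le R$, so that $\|\varphi_i\|_\infty \le \BB(R) \|\varphi_i\|_2$. We sum and apply Cauchy-Schwarz.

ii) After an orthogonal change of frequency variables, $\RR_\Theta$ is the tensor product $L_\infty(\R^d) \bar\otimes \mathcal{B}(\mathcal{H})$ and $\tau$ is a multiple of $\int \otimes \, \mathrm{Tr}$, see \cite[Section 1.3]{GJP}. An element $\varphi = P_R \varphi$ is then a function on $\R^d$ with Hilbert-Schmidt values and spectrum in the ball of radius $R$. By Cauchy-Schwarz, its Hilbert-Schmidt norm at any point is at most $C_\Theta R^{d/2} \|\varphi\|_2$. This dominates the operator norm.

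iii) Let $w(k) = \exp(-\pi |k|^2/2R^2)$ and consider in $\A_\Theta \bar\otimes \A_\Theta$ the elements
$$V_k = \lambda_\Theta(k) \otimes \lambda_\Theta(k)^*, \qquad W = W^* = \sum_{k \in \Z^n} w(k) V_k.$$
If $\omega$ is a vector state on $\A_\Theta$ and $\varphi = P_R \varphi$, Cauchy-Schwarz gives
$$|\omega(\varphi)|^2 \le C \|\varphi\|_2^2 \sum_k w(k) |\omega(\lambda_\Theta(k))|^2 = C \|\varphi\|_2^2 \, (\omega \otimes \omega)(W).$$
The norm of an operator is at most twice its numerical radius, so $\BB(R)^4 \le C \|W^2\|$. With the opposite product in the second factor, the $V_k$ would commute and generate the diagonal of \cite{GJP}. Here instead $V_k V_{m-k} = e^{2\pi i \langle k, \Theta m \rangle} V_m$. Moreover
$$w(k) w(m-k) = e^{-\pi|m|^2/4R^2} e^{-\pi|k-m/2|^2/R^2}.$$
Poisson summation in $k$ therefore yields
\begin{align*}
\|W^2\| & \le \sum_{m \in \Z^n} \Big| \sum_{k \in \Z^n} w(k) w(m-k) e^{2\pi i \langle k, \Theta m \rangle} \Big| \\
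& \le R^n \sum_{m,l \in \Z^n} e^{-\pi|m|^2/4R^2} e^{-\pi R^2 |\Theta m - l|^2} \ \le \ R^n \sum_{z \in \Gamma_R} e^{-\pi|z|^2/4},
\end{align*}
where $\Gamma_R$ is the lattice
\begin{equation} \label{Gamma}
\Gamma_R = \Big\{ \big( R(\Theta m - l), \, m/R \big) : \ m,l \in \Z^n \Big\} \subset \R^{2n}.
\end{equation}
Taking differences, we see that a set of diameter $1$ contains at most $\NN(R)$ points of $\Gamma_R$. Tiling $\R^{2n}$ by cubes of diameter $1$, the last sum is at most $C_n \NN(R)$. \fin

\subsection{Counting lattice points}

We now find the scales at which $\NN(R)$ is small.

\begin{proposition} \label{Scales}
The following results hold on $\A_\Theta$$\hskip1pt:$
\begin{itemize}
\item[\emph{i)}] If an entry $\theta$ of $\Theta$ satisfies $|\theta - p/q| \le q^{-2}$ with $p$ and $q \ge 1$ coprime, then
$$\NN(q) \le C_n q^{n-2} \quad \mbox{and} \quad \BB(q) \le C_n q^{(n-1)/2}.$$
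\item[\emph{ii)}] Almost every $\Theta$ is nonsingular.
\item[\emph{iii)}] If $n \in \{2,3\}$ and the numbers $1$, $\Theta_{jk}$ $(j<k)$ are linearly independent over $\Q$, then $\liminf_{R \to \infty} \BB(R)/R = 0$.
\end{itemize}
\end{proposition}

\dem i) We may assume $\theta = \Theta_{12}$. Given $y \in \R$, let $j$ be an integer with $|j| \le q$ and $\mathrm{dist}(j\theta + y, \Z) \le 1/q$. Then $\mathrm{dist}(jp/q + y, \Z) \le 2/q$. This leaves at most $5$ residues of $j$ modulo $q$, hence at most $15$ values of $j$. Once $k_3, \ldots, k_n$ are fixed, the first two coordinates of $\Theta k$ have the form $\theta k_2 + y_1$ and $-\theta k_1 + y_2$ with $y_1, y_2$ fixed. Each $k$ admits at most $3^n$ values of $l$. Thus $\NN(q) \le 3^n 15^2 (2q+1)^{n-2}$, and Lemma \ref{Bernstein} gives the second estimate.

ii) For $n=2$ this follows from i). Let $n \ge 3$ and let $\Theta$ be uniformly distributed modulo integer matrices. Fix $k$ with $0 < |k| \le R$ and write it as a positive multiple of a primitive vector $k'$. The linear map $\Theta \mapsto \Theta k$ has range $k^\perp$. Hence $\Theta k$ is uniformly distributed, modulo $\Z^n$, on the subtorus $\{y : \langle k',y \rangle \in \Z\}/\Z^n$, whose area is $|k'|$. The hyperplanes $\langle k',y \rangle \in \Z$ are at least $1/R$ apart, so at most three of them meet the ball $|y| \le 1/R$. The expected number of $l$ with $|\Theta k - l| \le 1/R$ is thus at most $C R^{1-n}/|k'|$. Each $k'$ has at most $R/|k'|$ multiples to consider, and we obtain
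\begin{equation} \label{Mean}
\int \NN(R) \, d\Theta \le 3^n + C R^{2-n} \sum_{0 < |k'| \le R} |k'|^{-2} \le C_n.
\end{equation}
By Fatou's lemma, $\liminf_j \NN(2^j)$ is finite almost everywhere.

iii) For $n=2$ this follows again from i). For $n=3$ it suffices, by Lemma \ref{Bernstein}, to prove that $\liminf \NN(R)/R = 0$. Write $\Theta k = k \times \vartheta$ with $\vartheta = (\Theta_{23}, \Theta_{31}, \Theta_{12})$. Consider the following lattice of covolume one in $\R^4$ and its dual
\begin{align*}
\Lambda_R & = \big\{ \big( R^{3/2}(m + \langle k,\vartheta \rangle), \, R^{-1/2} k \big) : \ (m,k) \in \Z \times \Z^3 \big\}, \\
\Lambda_R^* & = \big\{ \big( R^{-3/2} q, \, R^{1/2} (p - q\vartheta) \big) : \ (q,p) \in \Z \times \Z^3 \big\}.
\end{align*}
Since $\Theta(k \times k') = \langle k,\vartheta \rangle k' - \langle k',\vartheta \rangle k$, the exterior product of the vectors of $\Lambda_R$ indexed by $(m,k)$ and $(m',k')$ has coordinates
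$$\Big( R \big( \Theta (k \times k') + mk' - m'k \big), \ (k \times k')/R \Big).$$
Therefore $\wedge^2 \Lambda_R$ is isometric to the lattice $\Gamma_R$ in \eqref{Gamma}.

By Minkowski's reduction theory \cite{Ca}, $\Lambda_R$ has a basis $e_1, \ldots, e_4$ whose lengths $\mu_1 \le \cdots \le \mu_4$ satisfy $\mu_1 \mu_2 \mu_3 \mu_4 \sim 1$. The matrix with columns $e_i/\mu_i$ then has a bounded inverse. Consequently, the last vector of the dual basis has length $O(1/\mu_4)$, and the coordinate of a bivector $z$ along $e_i \wedge e_j$ is $O(|z|/\mu_i\mu_j)$. We group each pair of indices with its complement and use $\mu_1\mu_2 \le \mu_1\mu_3 \lesssim 1$ to get
$$\NN(R) \lesssim \prod_{i<j} \max \Big\{ 1, \frac{1}{\mu_i\mu_j} \Big\} \sim \frac{1}{\mu_1^2 \mu_2 \mu_3} \max \Big\{ \frac{1}{\mu_1\mu_4}, \, \mu_1\mu_4 \Big\} \sim \max \big\{ \mu_1^{-2}, \mu_4^2 \big\}.$$
Hence $\NN(R)/R \lesssim a(R)^{-2} + a^*(R)^{-2}$, where
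$$a(R) = \min_{(m,k) \neq 0} \big| \big( R^2(m + \langle k,\vartheta \rangle), k \big) \big|, \qquad a^*(R) = \min_{(q,p) \neq 0} \big| \big( q/R, R(p-q\vartheta) \big) \big|.$$
Linear independence gives $a(R) \to \infty$.

It remains to see that $a^*(2^j)$ is unbounded. This is an observation of Jarn\'ik, see \cite{Mo}, and we include the argument. Suppose it is bounded and let $\zeta = (1,\vartheta)$. Then there are nonzero vectors $z_j = (q_j,p_j) \in \Z^4$ with $q_j = O(2^j)$ and $z_j = q_j \zeta + O(2^{-j})$. The integer bivectors $z_j \wedge z_{j+1}$ are bounded, so they take finitely many values. Since $\zeta \wedge z_j \wedge z_{j+1} \to 0$, this product vanishes for large $j$. As $\zeta$ lies in no rational plane, $z_j \wedge z_{j+1} = 0$ for large $j$. These $z_j$ are then nonzero integer multiples of a single primitive vector $(q,p)$, and $|p - q\vartheta| \le |p_j - q_j\vartheta| \to 0$. This makes $\vartheta$ rational, a contradiction. \fin

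\section{{\bf Barriers and energy fluxes}}

Let $u \circ u$ be the matrix $(u_j \circ u_k)$. For solenoidal fields, the equation to be studied is
\begin{equation} \label{NSa}
\partial_t u + Lu = \D (u \circ u) + f, \qquad \D = - \PP \, \mathrm{div},
\end{equation}
and $\D$ is a first order multiplier. The nonlinearity is governed by the trilinear form
$$b(u,v,w) = \sum_{j,k} \tau \big( (u_j \circ v_k) \, \partial_j w_k \big), \qquad |b(u,v,w)| \le C \|u\|_2 \|v\|_2 \|\nabla w\|_\infty,$$
defined for solenoidal $u,v \in L_2$ and $w \in H^\infty$. Namely, $\langle \D(u \circ u), w \rangle = b(u,u,w)$. The expression $\tau((x \circ y)z)$ is symmetric in its three arguments, so that
\begin{equation} \label{Cancel}
b(u,w,w) = \frac12 \sum_{j,k} \tau \big( u_j \, \partial_j (w_k^2) \big) = 0.
\end{equation}
Smooth solutions thus satisfy the \emph{energy equality}
\begin{equation} \label{Energy}
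\frac12 \|u(t)\|_2^2 + \int_0^t \|L^{1/2}u\|_2^2 \, dr = \frac12 \|u_0\|_2^2 + \int_0^t \langle f,u \rangle \, dr.
\end{equation}
In particular, $\|u(t)\|_2 \le \|u_0\|_2 + \int_0^t \|f\|_2 \, dr$.

\subsection{Local theory}

The local theory is the classical one.

\begin{lemma} \label{Local}
The following results hold$\hskip1pt:$
\begin{itemize}
\item[\emph{i)}] For solenoidal $u_0 \in H^\infty$, \eqref{NSa} has a unique maximal smooth solution on an interval $[0,T_*)$. If $T_* < \infty$, then $\|u(t)\|_\infty$ is unbounded.
\item[\emph{ii)}] Let $u$ be a smooth solution with $\|u\|_{(0)} + \|f\|_{(s)} \le M$ on $[t-\delta,t]$. Then $\|u(t)\|_{(s)} \le C(n,\alpha,s,\delta,M)$.
\end{itemize}
\end{lemma}

\dem Consider Duhamel's formula
\begin{equation} \label{Duhamel}
u(t) = e^{-(t-t_0)L} u(t_0) + \int_{t_0}^t e^{-(t-r)L} \big( \D(u \circ u) + f \big)(r) \, dr.
\end{equation}
By Lemma \ref{Multipliers}, its bilinear part has norm $O(\eta^{1-\gamma})$ on $C([t_0,t_0+\eta];X^s)$, and it preserves solenoidal fields. The contraction principle gives a unique maximal solution in $C([0,T_s);X^s)$, whose norm is unbounded if $T_s < \infty$.

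Assume that $u \in C([t_0,t_0+\eta];X^{s+1})$ with $\eta \le 1$, and that $\|u\|_{(s)} + \|f\|_{(s+1)} \le M$ on this interval. Let $Y$ be the supremum there of $(t-t_0)^\gamma \|u(t)\|_{(s+1)}$. By \eqref{Leibniz}, \eqref{Duhamel} and Lemma \ref{Multipliers}
\begin{equation} \label{Smoothing}
Y \le CM + CM \eta^{1-\gamma} Y.
\end{equation}
Hence $Y \le 2CM$ when $\eta$ is small in terms of $M$. Applying this on short subintervals, a bound in $X^s$ yields a bound in $X^{s+1}$ after any positive delay. This proves ii) by induction. It also shows that $T_{s+1} = T_s$ for all $s$, and we let $T_*$ be the common value. The solution is continuous in $H^\infty$, and smooth by the equation. Its $L_2$-norm is bounded on finite intervals, so $T_* < \infty$ forces $\|u\|_\infty$ to be unbounded. \fin

\subsection{A barrier at a single scale}

The next result involves the value of $\BB$ at one scale only. It does not use the cancellation \eqref{Cancel}.

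\begin{proposition} \label{Barrier}
Let $\D$ be any first order multiplier and $c > 0$. There exists $\varepsilon = \varepsilon(n,\alpha,\D,c) \in (0,1)$ with the following property. Let $v$, $G$ and $f$ be smooth tuples on $[0,T)$ such that
$$\partial_t v + Lv = \D G + f \quad \mbox{and} \quad \|G(t)\|_\infty \le c \|v(t)\|_\infty^2.$$
Let $R \ge 1$ and $M = R^{2\alpha-1}$, and assume$\hskip1pt:$
\begin{itemize}
\item[\emph{i)}] $\displaystyle \|v(0)\|_\infty + \int_0^T \|f\|_\infty \, dt \le \varepsilon M$.
\item[\emph{ii)}] For each $t$ there is a splitting $v(t) = v' + v''$ in $H^\infty$ with
$$\|v'\|_\infty + \BB(R) \|v''\|_2 \le \varepsilon M.$$
\end{itemize}
Then $\|v(t)\|_\infty < M$ for all $0 \le t < T$.
\end{proposition}

\dem Otherwise there is a first time $t$ with $\|v(t)\|_\infty = M$, and $\|G\|_\infty \le cM^2$ on $[0,t]$. Let $A \ge 1$ and $S = S_{AR}$. By ii), Lemma \ref{Multipliers} and Lemma \ref{Bernstein} i)
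$$\|Sv(t)\|_\infty \le C \|v'\|_\infty + \BB(2AR) \|v''\|_2 \le C A^{n/2} \varepsilon M.$$
For the remaining frequencies we use Duhamel's formula from time $0$. By i) and the last estimate in Lemma \ref{Multipliers}
$$\|(1-S)v(t)\|_\infty \le C \varepsilon M + C (AR)^{1-2\alpha} M^2 = C \big( \varepsilon + A^{1-2\alpha} \big) M.$$
Adding up, $1 \le C_0 (A^{n/2} \varepsilon + A^{1-2\alpha})$ with $C_0 = C_0(n,\alpha,\D,c)$. This is false if we choose first $A$ large and then $\varepsilon$ small. \fin

\subsection{The flux across a good scale}

Given $K \ge 1$, a scale $R \ge 1$ is \emph{$K$-good} if
$$\BB(R) \le K R^{2\alpha-1}.$$
The flux of a solenoidal $u \in L_2$ across the scale $R$ is $\Pi_R(u) = b(u,u,P_Ru)$.

\begin{lemma} \label{Flux}
Let $(R_j)$ be a finite or infinite family of $K$-good scales with $R_{j+1} \ge 2R_j$. Then every solenoidal $u \in H^\alpha$ satisfies
$$\sum_j |\Pi_{R_j}(u)| \le CK \|u\|_2 \|L^{1/2}u\|_2^2.$$
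\end{lemma}

\dem By \eqref{Cancel} we have $\Pi_R(u) = b(u,Q_Ru,P_Ru)$. A product of two elements with frequencies in $|\xi| \le R/2$ has frequencies in $|\xi| \le R$. Hence $b(P_{R/2}u, Q_Ru, P_{R/2}u)$ vanishes and
$$\Pi_R(u) = b \big( Q_{R/2}u, Q_Ru, P_Ru \big) + b \big( P_{R/2}u, Q_Ru, P_RQ_{R/2}u \big).$$
Since $\|\nabla P_R w\|_\infty \le 2\pi R \, \BB(R) \|w\|_2$, at a $K$-good scale we get
$$|\Pi_R(u)| \le C R \, \BB(R) \|u\|_2 \|Q_{R/2}u\|_2^2 \le CK \|u\|_2 \, R^{2\alpha} \|Q_{R/2}u\|_2^2.$$
The sum of $R_j^{2\alpha}$ over those $j$ with $R_j < 2|\xi|$ is at most $C|\xi|^{2\alpha}$. The assertion follows from Plancherel's identity. \fin

Let us make precise the notion of weak solution. By duality from \eqref{Trivial}, products of two elements of $L_2$ lie in $H^{-n}$. A weak solution is a solenoidal $u$ which belongs to $L_\infty(0,T;L_2) \cap L_2(0,T;H^\alpha)$ for all finite $T$ and satisfies, for some $s$ and every $t \ge 0$,
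$$u(t) = u_0 + \int_0^t \big( \D(u \circ u) - Lu + f \big) \, dr \quad \mbox{in } H^{-s}.$$
Such a function is weakly continuous with values in $L_2$. Moreover, $P_Ru$ is locally Lipschitz with values in $L_2$, and therefore
\begin{equation} \label{EnergyR}
\frac12 \|P_Ru(t)\|_2^2 + \int_0^t \|L^{1/2}P_Ru\|_2^2 \, dr = \frac12 \|P_Ru_0\|_2^2 + \int_0^t \big( \langle f,P_Ru \rangle + \Pi_R(u) \big) \, dr.
\end{equation}

\begin{proposition} \label{Equality}
Assume that, for some $K$, there are arbitrarily large $K$-good scales. Then every weak solution satisfies \eqref{Energy} for all $t \ge 0$.
\end{proposition}

\dem Choose $K$-good scales with $R_{j+1} \ge 2R_j$. By Lemma \ref{Flux}, the numbers $\int_0^t |\Pi_{R_j}(u)| \, dr$ are summable, so they tend to $0$. We let $R = R_j \to \infty$ in \eqref{EnergyR}. \fin

\section{{\bf Global regularity}}

\subsection{Smooth solutions}

For a given datum, finitely many good scales suffice.

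\begin{theorem} \label{Main}
Given $n$, $\alpha > \frac12$ and $K \ge 1$, there is a constant $C_1$ with the following property. Let $u_0 \in H^\infty$ be solenoidal, let $0 < T \le \infty$ and set
$$\EE = 1 + \|u_0\|_{H^n} + \int_0^T \|f\|_{H^n} \, dt.$$
Assume that there are $K$-good scales $R_1, \ldots, R_{3h}$ with $R_{j+1} \ge 2R_j$ and $h \ge C_1 \EE^3$. Then the smooth solution of \eqref{NSa} exists on $[0,T)$ and $\|u(t)\|_\infty < R_{3h}^{2\alpha-1}$ there.
\end{theorem}

\dem In this proof, constants depend only on $n$, $\alpha$ and $K$. We work on $[0,T')$ with $T' = \min\{T,T_*\}$. By the energy equality
$$\sup_{t < T'} \|u(t)\|_2 \le \EE \quad \mbox{and} \quad \int_0^{T'} \|L^{1/2}u\|_2^2 \, dt \le \EE^2.$$
Lemma \ref{Flux} gives $\sum_j \int_0^{T'} |\Pi_{R_j}(u)| \, dt \le C\EE^3$. Hence there is a scale $\rho = R_j$ with $h < j \le 2h$ and
$$\int_0^{T'} |\Pi_\rho(u)| \, dt \le \frac{C\EE^3}{h}.$$
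We subtract \eqref{EnergyR} at the scale $\rho$ from \eqref{Energy} and discard the dissipation. Since $\|Q_\rho \varphi\|_2 \le \rho^{-1} \|\varphi\|_{H^n}$ and $\rho \ge 2^h$, we find for all $t < T'$
\begin{align*}
\|Q_\rho u(t)\|_2^2 & \le \|Q_\rho u_0\|_2^2 + 2 \int_0^{T'} \Big( \|Q_\rho f\|_2 \|u\|_2 + |\Pi_\rho(u)| \Big) \, dr \\
& \le \frac{3\EE^2}{2^h} + \frac{C\EE^3}{h} \ \le \ \frac{C\EE^3}{h}.
\end{align*}

Now let $R = R_{3h} \ge 2^h \rho$ and $M = R^{2\alpha-1}$. Both $\rho$ and $R$ are good, so that
\begin{align*}
\|P_\rho u(t)\|_\infty + \BB(R) \|Q_\rho u(t)\|_2 & \le K \rho^{2\alpha-1} \EE + KM \|Q_\rho u(t)\|_2 \\
& \le C \Big( 2^{-h(2\alpha-1)} \EE + \sqrt{\EE^3/h} \Big) M.
\end{align*}
By \eqref{Trivial} we also have
$$\|u_0\|_\infty + \int_0^{T'} \|f\|_\infty \, dt \le C\EE \le C \, 2^{-h(2\alpha-1)} \EE M.$$
Let $\varepsilon$ be the constant of Proposition \ref{Barrier} for $\D = -\PP \, \mathrm{div}$ and $c=1$. If $h \ge C_1 \EE^3$ with $C_1$ large enough, the last two bounds are at most $\varepsilon M$. That proposition, applied with $G = u \circ u$, gives $\|u\|_\infty < M$ on $[0,T')$. By Lemma \ref{Local} we get $T_* \ge T$. \fin

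\demof{Theorem B} Let $n=3$ and $\alpha=1$. The convergents $p_j/q_j$ of $\theta$ are reduced fractions with $|\theta - p_j/q_j| \le q_j^{-2}$ and $q_{j+2} \ge 2q_j$. By Proposition \ref{Scales} i), every $q_j$ is $K$-good for an absolute constant $K$. We apply Theorem \ref{Main} with $R_j = q_{2j}$ and $h = \lfloor m/6 \rfloor$. \fin

\demof{Theorem C} In each of the three cases there are $K$ and arbitrarily large $R$ with $\BB(R) \le KR^{d/2}$. This follows from Proposition \ref{Scales} i) in the first case, and from Lemma \ref{Bernstein} in the other two. These scales are $K$-good because $d/2 \le 2\alpha-1$. Theorem \ref{Main} then applies for every finite $T$. Uniqueness is contained in Lemma \ref{Local}, and the energy equality is Proposition \ref{Equality}. For the last assertion we take $n=4$, $d=2$ and $\alpha=1$, and use Proposition \ref{Scales} ii). \fin

\subsection{Weak solutions}

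In this paragraph $n=3$, $\alpha=1$ and $\M$ is as in Theorem A. Theorem C applies with $d=2$ on $\A_\Theta$ and with $d=1$ on $\RR_\Theta$. It gives Theorem A i) and the energy equality. To prove smoothness we use the weak-strong argument of Leray and Serrin \cite{Le,Se}.

\begin{lemma} \label{WeakStrong}
Let $v$ be a smooth solution on $[t_0,\infty)$.
\begin{itemize}
\item[\emph{i)}] If $u$ is a weak solution with the same force, then for $t \ge t_0$
$$\|u(t)-v(t)\|_2^2 \le \|u(t_0)-v(t_0)\|_2^2 \, \exp \Big( C \int_{t_0}^t \|v\|_\infty^2 \, dr \Big).$$
\item[\emph{ii)}] If $\|v(t_0)\|_{H^1} \le M$ and $\|f\|_\infty \le M$ on $[t_0,t_0+1]$, there is $\delta = \delta(M) \in (0,1]$ such that $\|v(t_0+r)\|_\infty \le CMr^{-1/4}$ for $0 < r \le \delta$.
\end{itemize}
\end{lemma}

\dem i) Let $w = u-v$. The function $\langle u,v \rangle$ is locally Lipschitz in time. By the symmetry of $\tau((x \circ y)z)$ we have $\langle \D(v \circ v), u \rangle = -b(v,u,v)$. Moreover, \eqref{Cancel} gives $b(u,u,v) - b(v,u,v) = b(w,u,v) = b(w,w,v)$. Thus, for almost every $t$
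$$\frac{d}{dt} \langle u,v \rangle = -2 \langle \nabla u, \nabla v \rangle + b(w,w,v) + \langle f,u+v \rangle.$$
We subtract this from the sum of the energy equalities of $u$ and $v$, and integrate by parts, which is legitimate when $w(t) \in H^1$. This gives
$$\frac12 \frac{d}{dt} \|w\|_2^2 + \|\nabla w\|_2^2 = \sum_{j,k} \tau \big( (w_j \circ \partial_j w_k) v_k \big) \le C \|v\|_\infty \|w\|_2 \|\nabla w\|_2.$$
The assertion follows from the inequalities of Young and Gronwall.

ii) The first inequality in \eqref{Trivial} and Cauchy-Schwarz give $\|e^{r\Delta} \varphi\|_\infty \le Cr^{-1/4} \|\varphi\|_{H^1}$ for $r \le 1$. The function $y(t) = \sup_{r \le t} r^{1/4} \|v(t_0+r)\|_\infty$ is continuous and vanishes at $0$. By \eqref{Duhamel} and Lemma \ref{Multipliers}, it satisfies $y(t) \le CM + Ct^{1/4} y(t)^2$ for $t \le 1$. By continuity, $y(t) \le 2CM$ up to a time which depends only on $M$. \fin

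\demof{Theorem A} Only the smoothness of a weak solution $u$ remains to be proved. There are arbitrarily small times $t_0 > 0$ with $u(t_0) \in H^1$. Fix one of them, and let $v^R$ be the smooth solution on $[t_0,\infty)$ with $v^R(t_0) = P_R u(t_0)$. By Lemma \ref{WeakStrong} ii), there are $\delta > 0$ and $C'$ independent of $R$ with
$$\|v^R(t_0+r)\|_\infty \le C' r^{-1/4} \quad \mbox{for} \quad 0 < r \le \delta.$$
Fix $t_1 \in (t_0,t_0+\delta]$. By Lemma \ref{WeakStrong} i), $v^R(t_1) \to u(t_1)$ in $L_2$ as $R \to \infty$. By the energy equality and Lemma \ref{Local} ii), the family $v^R(t_1)$ is bounded in every $X^s$. Hence $u(t_1) \in H^\infty$. A second application of Lemma \ref{WeakStrong} i) shows that $u$ coincides on $[t_1,\infty)$ with the global smooth solution issued from $u(t_1)$. Since $t_1$ can be taken arbitrarily small, the proof is complete. \fin

\begin{remark}
Weak solutions on $\A_\Theta$ are unique, for all data in $L_2$, for almost every $\Theta$. Indeed, by \eqref{Mean} the series $\sum_j j^{-2} \NN(2^j)$ converges almost everywhere. For such $\Theta$ we get $\BB(2^j) \le C_\Theta \, j^{1/2} 2^{3j/4}$, so that $H^1 \subset \A_\Theta$ and weak solutions belong to $L_2(0,T;\A_\Theta)$. They are continuous in $L_2$ by the energy equality, and we may let $t_0 \to 0$ in Lemma \ref{WeakStrong} i). We do not know whether uniqueness for data in $L_2$ holds for every irrational $\Theta$.
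\end{remark}

\subsection{On the hypotheses}

We justify here the two comments which follow Theorem A.

\begin{remark} \label{RemLiouville}
Let $n=3$. Suppose that for every $m$ there are an integer $q \ge 2$ and an integer anti-symmetric matrix $\Xi$ with $0 < \|\Theta - \Xi/q\| < q^{-2m}$. Such matrices are irrational and form a dense $G_\delta$ set. Let $R = q^m/2$ with $m$ large, and let $\varphi$ be the sum of the $\lambda_\Theta(k)$ over $k \in 2q\Z^3$ with $|k| \le R$. Any two of these frequencies satisfy $\cos(\pi \langle k,\Theta l \rangle) \ge \frac12$. The Fourier coefficients of $\varphi^2 = \varphi \circ \varphi$ are therefore at least half of their values for $\Theta=0$, and
$$\|\varphi\|_4 = \|\varphi^2\|_2^{1/2} \gtrsim (R/q)^{3/4} \|\varphi\|_2.$$
Since $q = (2R)^{1/m}$, the space $H^s$ does not embed in $L_4(\A_\Theta)$ for any $s < \frac34$. Ladyzhenskaya's inequality $\|\varphi\|_4^2 \le C \|\varphi\|_2 \|\varphi\|_{H^1}$ would give this embedding for all $s > \frac12$.
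\end{remark}

\begin{remark} \label{RemRational}
If $q\Theta$ has integer entries, the unitaries $\lambda_\Theta(k)$ with $k \in 2q\Z^n$ multiply as the characters of the ordinary torus. If $v$ is a classical periodic solution with force $g$, the Fourier coefficients of $2q \, v(4q^2t,2qx)$ define a solution of \eqref{NS} on $\A_\Theta$, with force $8q^3 g(4q^2t,2qx)$. Theorem A i) for a single rational matrix would thus imply the same statement for $\Theta=0$. The data so obtained have size growing with $q$, so Theorem B gives no information on large classical solutions.
\end{remark}

\section{{\bf The harmonic map flow}}

In this section $\M = \A_\Theta$ and $\alpha=1$. Matrices are regarded as tuples of their entries, and constants may depend on $N$. The space $X^s$ is now the algebra of those $\varphi$ for which $y \mapsto \sigma^y \varphi$ is of class $C^s$ in operator norm. In particular, $M_N(X^s)$ is closed under taking inverses. Let us write $F(u) = \sum_j (\partial_ju) u^{-1} (\partial_ju)$.

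\begin{lemma} \label{LocalHF}
Let $u_0 \in M_N(H^\infty)$ be unitary. Then \eqref{HF} has a unique maximal smooth solution $u$, with the following properties$\hskip1pt:$
\begin{itemize}
\item[\emph{i)}] $u(t)$ is unitary, and it is self-adjoint if $u_0$ is.
\item[\emph{ii)}] $\frac{d}{dt} \|\nabla u\|_2^2 = -2 \|\partial_t u\|_2^2$.
\item[\emph{iii)}] If $\|\nabla u\|_\infty$ is bounded, then $u$ is global and bounded in $M_N(H^\infty)$. In that case it converges in $M_N(H^\infty)$, along a sequence of times, to a harmonic unitary homotopic to $u_0$.
\end{itemize}
\end{lemma}

\dem Let $s \ge 3$. The map $F$ is Lipschitz from $M_N(X^s)$ to $M_N(X^{s-1})$ on bounded sets whose elements are within operator distance $\frac12$ of the unitary $u_0$. The heat semigroup maps $X^{s-1}$ to $X^s$ with norm $O(t^{-1/2})$ for $t \le 1$, and $\|e^{t\Delta}u_0 - u_0\|_\infty \le Ct^{1/2} \|u_0\|_{(1)}$. The contraction principle gives a unique solution in $M_N(X^s)$, for a time which depends only on $\|u_0\|_{(s)}$. It is of class $C^1$ with values in $M_N(X^{s-2})$. For $w = u^{-1}$, the Leibniz rule yields
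$$\partial_t w - \Delta w + F(w) = -w \big( \partial_t u - \Delta u + F(u) \big) w.$$
The equation is thus invariant under inverses, and clearly also under adjoints. Uniqueness gives i), and we may continue the solution to a maximal one. Next, $u^* \partial_t u$ is skew-adjoint and $u^*F(u) = \sum_j (u^* \partial_j u)^2$ is self-adjoint. Hence $\mathrm{Re} \langle \partial_t u, F(u) \rangle = 0$, which gives ii).

If $u$ is unitary and $\|u\|_{(s)} \le M$ for some $s \ge 1$, the Leibniz rule shows that $\|F(u)\|_{(s)} \le C(M) \|u\|_{(s+1)}$. Duhamel's formula then gives the analogue of \eqref{Smoothing}, namely $Y \le CM + C(M) \eta^{1/2} Y$. As in Lemma \ref{Local}, the maximal time does not depend on $s$ and the solution is smooth. For the same reason, a bound for $\|\nabla u\|_\infty$ gives bounds in all the spaces $X^s$, uniformly in time, and the solution is then global. By ii) there are times $t_i \to \infty$ with $\|\partial_t u(t_i)\|_2 \to 0$. Bounded subsets of $H^\infty$ are relatively compact on the torus, so a subsequence of $u(t_i)$ converges to a stationary point. Unitaries which are close in norm are homotopic, and iii) follows. \fin

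\demof{Theorem D} Assume i). The tuple $v = \nabla u$ satisfies
$$\partial_t v - \Delta v = -\nabla F(u), \qquad \|F(u)\|_\infty \le c \|v\|_\infty^2, \qquad \|v(t)\|_2 \le \|\nabla u_0\|_2,$$
with $c = c(n,N)$. Let $\varepsilon$ be the corresponding constant in Proposition \ref{Barrier}. By Proposition \ref{Scales} iii), there is $R \ge 1$ such that
$$\|\nabla u_0\|_\infty \le \varepsilon R \quad \mbox{and} \quad \BB(R) \|\nabla u_0\|_2 \le \varepsilon R.$$
Proposition \ref{Barrier}, applied with $f=0$ and $v'=0$, gives $\|\nabla u\|_\infty < R$ on the whole interval of existence. Lemma \ref{LocalHF} now yields ii) and the last assertions of the theorem.

Assume that i) fails. Then there are independent vectors $k_1, k_2 \in \Z^n$ with $\langle k_1, \Theta k_2 \rangle \in \Q$. This is clear for $n=2$. For $n=3$ we have $\langle k,\vartheta \rangle \in \Z$ for some nonzero $k \in \Z^3$, with $\vartheta$ as in the proof of Proposition \ref{Scales}. We take $k_1, k_2$ orthogonal to $k$ and use $\langle k_1, \Theta k_2 \rangle = \langle k_1 \times k_2, \vartheta \rangle$. Replacing $k_1$ by a multiple, we may assume $\langle k_1, \Theta k_2 \rangle \in 2\Z$.

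The elements of $H^\infty$ with frequencies in $\Z k_1 + \Z k_2$ then form the algebra of smooth functions on an ordinary flat $2$-torus. Matrices over this algebra are preserved by the iteration which constructs the solution, and on them \eqref{HF} is the classical harmonic map flow into $\mathrm{U}(N)$. Let $u_0$ be a map of degree one from this torus to the round sphere
$$\big\{ x \in M_2(\C) : \ x = x^* = x^{-1}, \ \mathrm{Tr} \, x = 0 \big\}.$$
This sphere is a connected component of the set of self-adjoint unitaries, so the solution takes values in it. If ii) held, Lemma \ref{LocalHF} would produce a harmonic map of degree one from a $2$-torus to the $2$-sphere. By the theorem of Eells and Wood \cite{EW}, no such map exists. \fin

\end{document}
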